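\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\ham}{\operatorname{Ham}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\paragraph}[1]{\vspace{.4cm}\noindent\textbf{#1.} }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Memoryless Worker-Task Assignment with Log-Star Switching Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A memoryless assignment function matches $w$ workers to a multiset of $w$ tasks
from $[t]$, using no information other than the multiset. Its switching cost is
the largest number of workers that move when one task is replaced. Berger,
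Kuszmaul, Polak, Tidor and Wein showed that cost $O(\log w\log(wt))$ is
achievable, and that cost $\Omega(\log^* t)$ is sometimes necessary.

We show that the dependence on $t$ is the one suggested by the lower bound. For
all $w$ and $t$ we give an explicit function of switching cost
\[
O\Big(\frac{h+2}{\log (h+2)}\,\log w\Big),\qquad
h\approx\max\{0,\log^* t-\log^* w\}.
\]
Whenever $\log^* t\ge w^{\varepsilon}$, this determines the optimal cost to be
$\Theta(\min\{w,\log^* t\})$. When $\log^*t$ grows faster than $\sqrt w$, it
determines the cost to within a factor of $2+o(1)$.

We also prove a super-constant lower bound on the distortion needed to embed
sparse binary vectors into low-dimensional Hamming space, answering a question
of the same authors. It is tight in the same range.
\end{abstract}

\section{Introduction}

Suppose that a group of agents must divide itself among tasks whose demands keep
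changing. The agents know the current demands, but they have no memory and
cannot communicate. Each demand vector then has one canonical assignment, and we
would like similar demand vectors to have similar assignments. This paper asks
how similar they can be made, and in particular how the answer depends on the
number of possible tasks.

\paragraph{Formal problem statement}
Fix $w\ge2$ and $t\ge 2$. An \defn{assignment function} takes a multiset $T$ of
$w$ tasks from $[t]$ and gives each of the workers $1,\dots,w$ a task, so that
every task receives as many workers as it has copies in $T$. Two multisets are
\defn{adjacent} if one arises from the other by replacing a single element. The
\defn{switching cost} is the maximum, over adjacent pairs, of the number of
workers whose tasks differ. We write $s_{w,t}$ for the least possible switching
cost.

Logarithms are binary unless a base is shown. Put $\exp_0(x)=x$ and
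$\exp_{k+1}(x)=2^{\exp_k(x)}$. The \defn{height} $h=h(w,t)$ is the least
$h\ge0$ with $t\le\exp_h(w)$. It differs from $\max\{0,\log^*t-\log^*w\}$ by at
most $1$.

\paragraph{Prior work in the memoryless setting}
The problem is due to Su, Su, Dornhaus and Lynch~\cite{SSDL}, who noted that
$s_{w,t}\le\min\{t-1,w\}$. Su and Wein~\cite{SW} proved lower bounds of $3$ and
$4$ in suitable ranges.

The closest work to ours is that of Berger, Kuszmaul, Polak, Tidor and
Wein~\cite{BKPTW}. They proved $s_{w,t}=O(\log w\log(wt))$ by the probabilistic
method, and gave an explicit function of cost $\polylog(wt)$. They also showed
that $s_{w,t}=w$ once $t$ is a tower of height $Cw$, for a constant $C$, and
asked how to close the gap between $\log^*t$ and $\polylog t$.
Kuszmaul~\cite{K} later studied the problem as one of history-independent
storage allocation. He obtained, given enough tasks, a lower bound that is
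logarithmic in $w$ up to lower-order factors. We do not use that bound.

\subsection{This paper}

\paragraph{Results on worker-task assignment}
Our upper bound is expressed through the quantity
\[
E(k,n)=\sum_{g=2}^{k+1}\lfloor\log_g n\rfloor .
\]

\begin{theorem}\label{thm:ub}
For all $w$ and $t$ there is an assignment function, computable
deterministically in time $\poly(w,\log t)$, whose switching cost is at most
\[
2E(h,w)+O(\log w)=O\Big(\frac{h+2}{\log(h+2)}\,\log w\Big).
\]
\end{theorem}

Thus the factor $\log(wt)$ of~\cite{BKPTW} is replaced by a factor that grows
more slowly than $\log^*t$. The factor is constant when $h$ is bounded, and
nothing is lost by requiring an explicit construction. We pair the theorem with
a quantitative version of the lower bound of~\cite{BKPTW}.

\begin{theorem}\label{thm:lb}
For all $w$ and $t$ we have $s_{w,t}\ge\min\{w,h-4\}$.
\end{theorem}

The two bounds meet when the task universe is very large.

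\begin{corollary}\label{cor:tight}
\begin{enumerate}
\item[(a)] For each fixed $\varepsilon>0$, if $\log^*t\ge w^\varepsilon$ then
$s_{w,t}=\Theta(\min\{w,\log^*t\})$.
\item[(b)] For all $w$ and $t$,
\[
\min\{w,h\}-4\ \le\ s_{w,t}\ \le\ 2\min\{w,h\}+O(\sqrt w).
\]
In particular, as $w\to\infty$, we have $s_{w,t}=o(w)$ if and only if
$\log^*t=o(w)$.
\end{enumerate}
\end{corollary}

In the range of part (a), the switching cost carries no factor of $\log w$ at
all. We do not determine $s_{w,t}$ for every $w$ and $t$. In particular, for
unbounded $h=w^{o(1)}$ we do not know whether $O(\log w+h)$ is achievable (see
Section~\ref{sec:open}).

\paragraph{An application to metric embeddings}
Let $\mathcal H_n^k$ be the space of binary vectors of length $n$ with $k$
ones, and let $\mathcal H_k(n)=[n]^k$, both with the Hamming metric. Berger et
al.\ embedded the first space into the second with distortion
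$O(\log n\log k)$. They asked for a better upper bound or a super-constant lower
bound. We give both.

\begin{theorem}\label{thm:emb}
Let $n>k\ge2$ and $h=h(k,n)$. There is an explicit embedding of
$\mathcal H_n^k$ into $\mathcal H_k(n)$ with distortion
$O\big(\frac{h+2}{\log(h+2)}\log k\big)$. Every embedding of $\mathcal H_n^k$
into $\Sigma^k$, for any alphabet $\Sigma$, has distortion at least
$\min\{k,h-4\}$. If $\log^*n\ge k^\varepsilon$ for a fixed $\varepsilon>0$, the
optimal distortion is $\Theta(\min\{k,\log^*n\})$.
\end{theorem}

\section{Technical overview}

We treat $T$ as a set and consider one insertion at a time. The goal is to give
the elements of $T$ the names $1,\dots,|T|$ so that an insertion renames few of
them. We do this in stages. Each stage is \emph{monotone}, meaning that an
insertion adds one name to the set of names in use and removes none. The costs
of monotone stages add. This is the idea behind the composition-friendly
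algorithms of~\cite{BKPTW}.

\subsection{A warmup: Sorting networks}

Place a token on wire $x$ of a sorting network for each $x\in T$, and sort the
tokens to the front. An insertion displaces at most one token per layer, so the
AKS network~\cite{AKS} solves the problem at cost $O(\log t)$. Sorting networks
have been used for renaming in distributed computing by Alistarh et
al.~\cite{Al}. What remains is to shrink the universe to size $\poly(w)$
cheaply.

\subsection{An algorithm with small switching cost}

\paragraph{One exponential at a time}
Consider the binary trie of $T$. All elements but one can be matched with its
branching nodes, and an insertion creates exactly one branching node. A node is
mostly described by its bit position, which comes from an exponentially smaller
universe. This is the principle of Cole--Vishkin coloring~\cite{CV}.

Nodes at the same position still have to be told apart. There are at most
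$|T|/2$ of them, so we recurse on them, to depth at most $\log w$. This
recursion is closely related to order shattering and the Sauer--Shelah
lemma~\cite{ARS}. It removes about one exponential at cost $\log w$. Repeating
it $h$ times would cost $h\log w$, which can be worse than the trivial bound
$w$.

\paragraph{Nesting the reductions}
Our main idea is to nest the $h$ reductions inside one another. We group the bit
positions according to the name that the inner recursion has used, and rename
each group with one exponential fewer. A name is then a rooted tree of depth at
most $h$, and it records two things.
\begin{itemize}
\item The insertion that creates a name $\nu$ renames at most one element per
\emph{edge} of $\nu$.
\item The name $\nu$ can be in use only if $T$ has at least one element per
\emph{rooted subtree} of $\nu$.
\end{itemize}
A tree of depth $h$ with at most $w$ rooted subtrees has at most $E(h,w)$ edges.
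So the $g$-th exponential costs only about $\log_g w$.

\paragraph{The last stretch}
The tree names have $O(\log^2w)$ bits, which is too many for the sorting
network. To finish at cost $O(\log w)$, we divide $T$ into small groups that
change little under insertion. An expander gives each group a private pool of
slots from a polynomial range. We match each group to its pool recursively, and
then apply the sorting network to the slots.

\subsection{A lower bound on switching cost}

We slide a window of $j$ tasks along an increasing sequence, and color each step
by the set of workers that it moves. If $h\ge j+4$, there are $j$ consecutive
steps of the same color. One set of workers is then responsible for replacing
$j$ tasks, so it has at least $j$ members. The argument only compares outputs
for equality, which is why it also applies to embeddings.

\section{Achieving switching cost $2E(h,w)+O(\log w)$}

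In this section we prove Theorem~\ref{thm:ub}. We write $T+x$ for $T\cup\{x\}$
when $x\notin T$, and $z^+$ for $\max\{z,0\}$.

\paragraph{Renamings and packings}
A \defn{renaming} $f$ of a universe $U$ with \defn{capacity} $n$ provides, for
each $T\subseteq U$ with $|T|\le n$, an injection $f_T$ from $T$ into a fixed
set of names. Its image is denoted $f[T]$.
\begin{itemize}
\item The renaming has \defn{cost} at most $c$ if $f_T$ and $f_{T+x}$ always
disagree on at most $c$ elements of $T$.
\item It is \defn{monotone} if always $f[T]\subseteq f[T+x]$.
\item It is a \defn{packing} if always $f[T]=\{1,\dots,|T|\}$.
\end{itemize}

\begin{lemma}\label{lem:basic}
Let $f$ be a renaming of cost $c$.
\begin{enumerate}
\item[(a)] The maps $f_T$ and $f_{T'}$ disagree on at most $c\,|T\triangle T'|$
elements of $T\cap T'$.
\item[(b)] Suppose that $f$ is monotone, and that $g$ is a renaming of the names
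of $f$ with the same capacity and cost $c'$. Then $T\mapsto g_{f[T]}\circ f_T$
has cost at most $c+c'$. It is monotone if $g$ is, and a packing if $g$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), pass from $T$ to $T\cap T'$ by deletions and then to $T'$ by
insertions. For (b), one insertion into $T$ causes one insertion into $f[T]$. An
element gets a new final name only if its $f$-name changes, or its $f$-name is
one of the at most $c'$ names that $g$ renames.
\end{proof}

\paragraph{From multisets to sets}
We use the reduction of~\cite{BKPTW}.

\begin{lemma}\label{lem:multi}
A packing of $[t]\times[w]$ with capacity $w$ and cost $c$ yields an assignment
function with switching cost at most $2c+1$.
\end{lemma}
\begin{proof}
Represent the $m$ copies of a task $\tau$ by $(\tau,1),\dots,(\tau,m)$. Give
worker $i$ the task of the pair named $i$. Adjacent multisets become sets that
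share $w-1$ pairs. By Lemma~\ref{lem:basic}(a), all but at most $2c$ of these
pairs keep their workers.
\end{proof}

\begin{lemma}\label{lem:aks}
A universe of size $N\ge2$ has a packing with capacity $N$ and cost
$O(\log N)$, computable in time $\poly(N)$.
\end{lemma}
\begin{proof}
Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} construct, in polynomial time, a
sorting network on $N$ wires of depth $O(\log N)$. Start with a token on each
wire in $T$. At a comparator, a lone token leaves on the wire that receives the
minimum, and two tokens both keep their wires.

Each layer is a monotone renaming of cost at most $1$, since a new token affects
only the other token at its comparator. Reading occupied wires as $0$ and empty
wires as $1$, we see that the tokens end on wires $1,\dots,|T|$. Now apply
Lemma~\ref{lem:basic}(b).
\end{proof}

\subsection{Shrinking the universe}

\begin{proposition}\label{prop:shrink}
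Let $u,n\ge2$ and $k\ge1$. A universe of size $\exp_k(u)$ has a monotone
renaming with capacity $n$ and cost at most $E(k,n)$ whose names have
$O(\log n\cdot\log(nu))$ bits. If $k=1$, the names need only
$O(\log n\cdot\log u)$ bits. The renaming is computable in time polynomial in
$n$, $k$, $\log u$ and the bit length of the elements of $T$.
\end{proposition}

Let $U_k=\{0,\dots,\exp_k(u)-1\}$. For $k\ge1$, the elements of $U_k$ are binary
numbers whose bit positions are the elements of $U_{k-1}$.

\paragraph{Forks}
For nonempty $T\subseteq U_k$ and $d\ge 0$, define
\[
P_d=\{\lfloor x/2^d\rfloor:x\in T\},\qquad
T_d=\{v:\ 2v\in P_d\text{ and }2v+1\in P_d\}.
\]
Then $T_d\subseteq U_k$, and $T_d$ is empty unless $d\in U_{k-1}$. A pair
$(d,v)$ with $v\in T_d$ is a \defn{fork}. The forks are the branching nodes of
the binary trie of $T$.

For $x\in T$ other than $\min T$, the \defn{fork of $x$} is the lowest common
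ancestor, in the trie, of $x$ and its predecessor in $T$. This is a bijection
from $T\setminus\{\min T\}$ to the forks. Its inverse sends a fork to the least
element of its right subtree.

\begin{lemma}\label{lem:fork}
\begin{enumerate}
\item[(a)] Inserting $x$ into a nonempty set creates one fork and destroys none.
Every old element other than the successor of $x$ keeps its fork, or remains the
minimum.
\item[(b)] If $|T_d|\ge a\ge1$ for $j\ge1$ different values of $d$, then
$|T|\ge(j+1)a$. In particular, $|T_d|\le|T|/2$ for every $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The sets $P_d$ only grow, and the number of forks is $|T|-1$. Only the
successor of $x$ acquires a new predecessor.

(b) We have $|P_d|=|P_{d+1}|+|T_d|$ and $|P_{d+1}|\ge|T_d|$. If $d^*$ is the
largest of the $j$ values, then
\[
|T|=|P_0|=|P_{d^*+1}|+\sum_{d\le d^*}|T_d|\ge a+ja.\qedhere
\]
\end{proof}

\paragraph{Trees as names}
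Let $\N_0$ consist of the one-vertex trees labeled by an element of $U_0$. For
$k\ge1$, a tree in $\N_k$ is an unlabeled root with an ordered, possibly empty,
list of child subtrees from $\N_{k-1}$. Write $\bullet$ for the root with no
children.

For $\alpha\in\N_k$ and $\beta\in\N_{k-1}$, let $\alpha\star\beta$ be $\alpha$
with $\beta$ attached as the last child subtree of the root. Every tree in
$\N_k\setminus\{\bullet\}$ has this form in exactly one way.

Let $e(\nu)$ be the number of edges of a tree $\nu$. Let $\sigma(\nu)$ be the
number of its \defn{rooted subtrees}, that is, of nonempty vertex sets closed
under taking parents. A one-vertex tree has $e=0$ and $\sigma=1$, and
\begin{equation}\label{eq:star}
e(\alpha\star\beta)=e(\alpha)+e(\beta)+1,\qquad
\sigma(\alpha\star\beta)=\sigma(\alpha)\,(\sigma(\beta)+1).
\end{equation}

\paragraph{The algorithm}
We define renamings $\Phi^k$ of $U_k$, with names in $\N_k$, by induction on $k$
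and, for fixed $k$, on $|T|$. The renaming $\Phi^0$ gives $x$ the vertex labeled
$x$. For $k\ge1$ and nonempty $T\subseteq U_k$, proceed as follows.
\begin{enumerate}
\item Rename each nonempty $T_d$ by $\Phi^k$. This is legitimate because
$|T_d|<|T|$.
\item For each $\alpha\in\N_k$, let
$S_\alpha=\{d:\alpha\in\Phi^k[T_d]\}\subseteq U_{k-1}$. Rename each nonempty
$S_\alpha$ by $\Phi^{k-1}$.
\item Give $\min T$ the name $\bullet$. Give the element with fork $(d,v)$ the
name $\alpha\star\beta$, where
\[
\alpha=\Phi^k_{T_d}(v)\qquad\text{and}\qquad
\beta=\Phi^{k-1}_{S_\alpha}(d).
\]
\end{enumerate}
From $\alpha\star\beta$ we can recover $\alpha$ and $\beta$, then $d$, and then
$v$. So $\Phi^k_T$ is injective. The forks correspond bijectively to the pairs
$(\alpha,d)$ with $d\in S_\alpha$, and hence
\begin{equation}\label{eq:image}
\Phi^k[T]=\{\bullet\}\cup\{\alpha\star\beta:\ \beta\in\Phi^{k-1}[S_\alpha]\}.
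\end{equation}

\paragraph{Analyzing the algorithm}

\begin{lemma}\label{lem:main}
\begin{enumerate}
\item[(a)] If $\nu\in\Phi^k[T]$, then $\sigma(\nu)\le|T|$.
\item[(b)] The renaming $\Phi^k$ is monotone. If
$\Phi^k[T+x]=\Phi^k[T]\cup\{\nu\}$, then inserting $x$ renames at most $e(\nu)$
elements of $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the same induction as in the definition. Both parts are trivial for
$k=0$, so let $k\ge1$.

(a) This is clear for $\nu=\bullet$. Let $\nu=\alpha\star\beta$. By induction
$|S_\alpha|\ge\sigma(\beta)$, and $|T_d|\ge\sigma(\alpha)$ for each
$d\in S_\alpha$. Lemma~\ref{lem:fork}(b) and \eqref{eq:star} give
\[
|T|\ge(\sigma(\beta)+1)\,\sigma(\alpha)=\sigma(\nu).
\]

(b) This is clear if $T$ is empty. Otherwise the insertion creates one fork
$(d,v)$. So $T_d$ gains $v$, and every other $T_{d'}$ is unchanged. By
induction, $\Phi^k[T_d]$ gains one name $\alpha$ and loses none, and at most
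$e(\alpha)$ old members of $T_d$ are renamed.

It follows that $S_\alpha$ gains $d$, and every other $S_{\alpha'}$ is
unchanged. By induction, $\Phi^{k-1}[S_\alpha]$ gains one name $\beta$ and loses
none, and at most $e(\beta)$ old members of $S_\alpha$ are renamed. By
\eqref{eq:image}, the set $\Phi^k[T]$ gains exactly the name
$\nu=\alpha\star\beta$ and loses none.

Now suppose that $y\in T$ is renamed and is not the successor of $x$. Then $y$
keeps its fork, say $(d',v')$. Let $\alpha'$ be the old name of $v'$ in
$T_{d'}$. There are two cases.
\begin{itemize}
\item If the name of $v'$ changes, then $d'=d$. There are at most $e(\alpha)$
such $y$.
\item Otherwise the name of $d'$ in $S_{\alpha'}$ changes, which forces
$\alpha'=\alpha$. The pair $(\alpha,d')$ determines $y$, so there are at most
$e(\beta)$ such $y$.
\end{itemize}
Counting the successor, at most $1+e(\alpha)+e(\beta)=e(\nu)$ elements are
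renamed.
\end{proof}

\begin{lemma}\label{lem:tree}
A rooted tree $\nu$ of depth at most $k$ with $\sigma(\nu)\le n$ has at most
$E(k,n)$ edges and at most $\log n$ non-root leaves. Moreover $e(\nu)<n$.
\end{lemma}
\begin{proof}
For $2\le g\le k+1$, let $V_g$ be the set of non-root vertices from which the
longest downward path has exactly $g-1$ vertices. These sets partition the
non-root vertices, and $V_2$ is the set of non-root leaves.

Fix $g$, and choose such a longest path from each member of $V_g$. No member of
$V_g$ is a proper ancestor of another. So the paths are disjoint, and they
contain no proper ancestor of a member of $V_g$.

Take the root, all proper ancestors of members of $V_g$, and an initial segment,
possibly empty, of each path. This produces $g^{|V_g|}$ distinct rooted
subtrees, so $|V_g|\le\lfloor\log_gn\rfloor$. Summing over $g$ bounds the number
of edges.

Finally, the paths from the root to the individual vertices are $e(\nu)+1$
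distinct rooted subtrees.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shrink}]
By Lemmas~\ref{lem:main} and~\ref{lem:tree}, the renaming $\Phi^k$ is monotone
and has cost at most $E(k,n)$ on sets of size at most $n$.

A name is determined by listing three items for each non-root leaf, in order:
its depth, the depth of its lowest common ancestor with the previous leaf, and
its label if it has one. There are at most $\log n$ such leaves, and all depths
are below $n$. So $O(\log n\cdot\log(nu))$ bits suffice. When $k=1$, the list of
labels alone determines the name.

For the running time, note that every recursive call helps to name some element
of $T$. An element named $\nu$ takes part in $2e(\nu)+1\le2n$ calls. So there
are at most $2n^2$ calls, and each involves at most $n$ numbers, none larger
than $\max T$.
\end{proof}

\subsection{Packing a small universe}

\begin{proposition}\label{prop:pack}
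For each $r\ge1$, the universe $\{0,1\}^{r^3}$ has a packing with capacity $2^r$
and cost $O(r)$, computable in time $2^{O(r)}$.
\end{proposition}

We construct these packings by induction on $r$. When $r$ is below a large
constant, we name the elements in sorted order. Otherwise put
\[
b=\lfloor r/30\rfloor,\qquad B=2^b .
\]
We first apply Proposition~\ref{prop:shrink} with $k=1$, $u=r^3$ and $n=2^r$.
This is monotone, costs at most $r$, and produces names of $O(r\log r)\le b^2$
bits. By Lemma~\ref{lem:basic}(b), it remains to pack sets $T\subseteq[B]^b$ of
size at most $2^r$.

\paragraph{Dividing the set into groups}
A \defn{node} of depth $j$ is a string $v\in[B]^j$, where $0\le j\le b$. Let
$c(v)$ be the number of elements of $T$ with prefix $v$, and put
$\theta_j=2^jB$.

For a node $v$ of depth $j\ge1$, let $A(v)$ consist of the
\[
\min\{c(v),\ (2\theta_j-c(v))^+\}
\]
smallest elements of $T$ with prefix $v$. Thus $A(v)$ contains all such elements
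if $c(v)\le\theta_j$, and none if $c(v)\ge2\theta_j$. In all cases
$|A(v)|\le\theta_j$.

Let $x\in T$ have prefixes $v_0,v_1,\dots,v_b=x$. Let $j\ge1$ be least with
$x\in A(v_j)$. Such a $j$ exists because $A(v_b)=\{x\}$. We call $v_{j-1}$ the
\defn{host} of $x$, and write $H(v)$ for the set of elements hosted by $v$.

Each node has a \defn{reserve} $\rho(v)$. The root has reserve $B$, and a node
of depth $j\ge1$ has reserve
\[
\rho(v)=\min\{B,\ (c(v)-\theta_j+B)^+\}.
\]
The \defn{demand} of $v$ is $\mu(v)=|H(v)|+\rho(v)$. Below, primes denote values
after a change to the input.

\begin{lemma}\label{lem:host}
\begin{enumerate}
\item[(a)] For every $v$ we have $|H(v)|\le B^3$ and $\mu(v)\le B^4$. Also
$\sum_v\mu(v)\le B^{62}$.
\item[(b)] If $H(v)$ is nonempty, then $\mu(v)=|H(v)|+B$.
\item[(c)] One insertion changes the hosts of at most two old elements. It
satisfies
\[
\sum_v|H(v)\triangle H'(v)|\le5\qquad\text{and}\qquad
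\sum_v|\mu(v)-\mu'(v)|\le6 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The set $H(v)$ lies in the union of the sets $A(\cdot)$ of the $B$ children
of $v$. Each of these has size at most $\theta_b=B^2$. For a non-root node we
have $\rho(v)\le c(v)$. Since $r\le31b$ for large $r$,
\[
\sum_v\mu(v)\le(b+1)2^r+B\le2^{2r}\le B^{62}.
\]

(b) This holds by definition at the root. A node $v$ of depth $j\ge1$ with
$c(v)\le\theta_j$ hosts nothing, because $A(v)$ contains every element below it.
If instead $c(v)>\theta_j$, then $\rho(v)=B$.

(c) Let the inserted element have prefixes $v_0,\dots,v_b$. Only these nodes
change their counts. Let $j\ge1$ be least such that $c(v_j)<2\theta_j$ before
the insertion. It exists because $c(v_b)=0$.
\begin{itemize}
\item For $1\le i<j$, the set $A(v_i)$ is empty before and after.
\item For $i>j$, we have $c'(v_i)\le2\theta_j\le\theta_i$. So $A(v_i)$ contains
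every element below $v_i$ before and after.
\item The size of $A(v_j)$ changes by at most one, and the new element may take
one place in it. Its old members form an initial segment of the old elements
below $v_j$, and the length of this segment changes by at most two.
\end{itemize}
So at most two old elements change hosts. Together with the new element, this
gives the bound $5$.

The reserve of $v_i$ changes, by one, only if $i\ge1$ and
$\theta_i-B\le c(v_i)<\theta_i$. These intervals are disjoint and increase with
$i$, whereas $c(v_i)$ is nonincreasing in $i$. So at most one reserve changes,
which gives the bound $6$.
\end{proof}

\paragraph{Giving each group a pool}
We use the expanders of Guruswami, Umans and Vadhan.

\begin{theorem}[{\cite[Theorem~3.3]{GUV}}]\label{thm:guv}
Let $q$ be a power of two and let $\ell,\eta,m$ be positive integers. There is a
map $\Gamma:\F_q^\ell\times\F_q\to\F_q^{m+1}$, computable in time
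$\poly(\ell,m,\log\eta,\log q)$, with the following properties. The first
coordinate of $\Gamma(v,y)$ is $y$, and every $S\subseteq\F_q^\ell$ with
$|S|\le\eta^m$ satisfies
\[
|\Gamma(S\times\F_q)|\ge\big(q-(\ell-1)(\eta-1)m\big)|S|.
\]
\end{theorem}

The next lemma uses multi-round hashing in which the least contender wins, as
in~\cite{BKPTW}. Allowing each node to fall short by $B$ slots lets the process
finish in a constant number of rounds.

\begin{lemma}\label{lem:pool}
For all large $b$ there is an ordered set of $2^{O(b)}$ \defn{slots} with the
following property. Let $\mu$ be any function from nodes to $\{0,\dots,B^4\}$
with $\sum_v\mu(v)\le B^{62}$. Then we can compute, in time $2^{O(b)}$ from the
nonzero values of $\mu$, pairwise disjoint sets of slots $Q(v)$ with
$|Q(v)|\ge\mu(v)-B$. For any two such functions $\mu$ and $\mu'$,
\[
\sum_v|Q(v)\triangle Q'(v)|=O\Big(\sum_v|\mu(v)-\mu'(v)|\Big).
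\]
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:guv} with $q=B^4$, $\ell=b$,
$\eta=2^{\lceil b/4\rceil}$ and $m=248$. There are at most $2B^b\le q^b$ nodes,
so we may regard them as distinct elements of $\F_q^b$. We have
$\eta^m\ge B^{62}$. For large $b$, the loss $\Lambda=(\ell-1)(\eta-1)m$ is at
most $B^{1/3}$.

Put $R=187$ and $Z=\lceil B^{2/3}\rceil$, so that $RZ\le B$ for large $b$. The
slots form $R$ disjoint copies of $\F_q^{m+1}$.

Let $\mu_1=\mu$, and run rounds $i=1,\dots,R$. In round $i$, node $v$ requests
the slots $\Gamma(v,y)$ of the $i$-th copy for the first $(\mu_i(v)-Z)^+$ values
of $y$, in a fixed order on $\F_q$. Each requested slot goes to the least node
requesting it. Let $\mu_{i+1}(v)$ be the number of requests of $v$ that are
refused. Let $Q(v)$ be the set of all slots that $v$ wins.

Let $S$ be the set of nodes that make requests in round $i$. Then
$|S|\le\sum_v\mu_i(v)/Z\le\eta^m$. The number of refusals is the number of
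requests minus the number of distinct slots requested. Additional requests
cannot decrease this quantity, and it would be at most $\Lambda|S|$ if each node
of $S$ made all $q$ requests. Hence
\[
\sum_v\mu_{i+1}(v)\le\Lambda|S|\le B^{-1/3}\sum_v\mu_i(v).
\]
Since $R/3>62$, the function $\mu_{R+1}$ is zero. In round $i$, node $v$ wins at
least $\mu_i(v)-Z-\mu_{i+1}(v)$ slots. Summing over $i$ gives
$|Q(v)|\ge\mu(v)-RZ\ge\mu(v)-B$.

Raising one value of $\mu_i$ by one adds at most one request in round $i$. This
changes the owner of at most one slot, and raises at most one value of
$\mu_{i+1}$ by one. So a unit change in $\mu$ changes the owners of at most $R$
slots. To compare general $\mu$ and $\mu'$, pass through their pointwise
minimum.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pack}]
Apply Lemma~\ref{lem:pool} to the demands, which is allowed by
Lemma~\ref{lem:host}(a). By Lemma~\ref{lem:host}(b), we have
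$|Q(v)|\ge|H(v)|$ for every $v$. Let $Y(v)$ consist of the $|H(v)|$ smallest
slots of $Q(v)$, and let $Y=\bigcup_vY(v)$. Then $|Y|=|T|$.

Changing a set by one element changes the set of its $a$ smallest elements (all
of them, if there are fewer) in at most two places. Changing $a$ by one changes
it in at most one place. By Lemmas~\ref{lem:host}(c) and~\ref{lem:pool}, an
insertion into $T$ therefore satisfies
\begin{equation}\label{eq:Y}
|Y\triangle Y'|\le\sum_v|Y(v)\triangle Y'(v)|=O(1).
\end{equation}

Let $f$ be the inductively constructed packing with parameter $3b$. It applies
to each $H(v)$, since $|H(v)|\le2^{3b}$ and $b^2\le(3b)^3$. Let $g$ be the
packing of the slots from Lemma~\ref{lem:aks}, which has cost $O(r)$.

For $x\in H(v)$, let $y(x)$ be the unique slot of $Y(v)$ with
\[
g_{Y(v)}(y(x))=f_{H(v)}(x).
\]
Give $x$ the name $g_Y(y(x))$. The map $x\mapsto y(x)$ is a bijection from $T$
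to $Y$, so this defines a packing.

Write $C(r)$ for the cost of the whole packing with parameter $r$. Under an
insertion, an old element $x\in H(v)$ keeps its name unless one of the following
happens.
\begin{enumerate}
\item Its host changes. This affects at most two elements.
\item It keeps its host, but its name under $f$ changes. By
Lemmas~\ref{lem:basic}(a) and~\ref{lem:host}(c), this affects at most $5C(3b)$
elements.
\item Its old slot leaves $Y(v)$, or changes its name under $g_{Y(v)}$ or $g_Y$.
By Lemma~\ref{lem:basic}(a) and \eqref{eq:Y}, this affects $O(r)$ elements.
\end{enumerate}
Including the initial renaming, we obtain $C(r)\le5C(3b)+O(r)$. Since
$3b\le r/10$, induction gives $C(r)=O(r)$.

The computation takes time $2^{O(r)}$, apart from at most $2^r$ recursive calls
with parameter at most $r/10$. So the total time is $2^{O(r)}$.
\end{proof}

\subsection{Combining the two stages}

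\begin{proof}[Proof of Theorem~\ref{thm:ub}]
We have $wt\le\exp_h(w)^2\le\exp_{h+2}(w)$. Apply
Proposition~\ref{prop:shrink} to $[t]\times[w]$ with $u=n=w$ and $k=h+2$. This
is a monotone renaming of cost at most
\[
E(h+2,w)\le E(h,w)+2\log w,
\]
and its names have $O(\log^2w)$ bits. Follow it by the packing of
Proposition~\ref{prop:pack}, with $r=\lceil\log w\rceil+O(1)$ large enough for
these names to fit.

By Lemma~\ref{lem:basic}(b), the result is a packing of cost $E(h,w)+O(\log w)$.
It is computable in time $\poly(w,\log t)$. Lemma~\ref{lem:multi} now gives the
first bound. The second follows from
\[
\sum_{g=2}^{h+1}\frac1{\log g}=O\Big(\frac{h+2}{\log(h+2)}\Big).\qedhere
\]
\end{proof}

Because the construction is a packing, it also covers multisets of fewer than
$w$ tasks. It then employs workers $1,\dots,|T|$, and adding or removing a task
moves at most $E(h,w)+O(\log w)$ workers.

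\section{Lower bounds on switching cost}

Berger et al.~\cite{BKPTW} color task sets by the permutation that the
assignment function applies to them. We color transitions between task sets
instead, which needs no assumption on the form of the output. The rest is the
standard argument for monotone paths and shift graphs (see~\cite{FPSS,EH}),
which we include for completeness.

\begin{lemma}\label{lem:path}
Let $F$ map the $w$-element subsets of $[t]$ to $\Sigma^w$, for any alphabet
$\Sigma$, and let $1\le j\le\min\{w,h-4\}$. Then there are a set $I\subseteq[w]$
and $w$-element sets $T^0,\dots,T^j$ such that:
\begin{itemize}
\item $|T^0\setminus T^j|=j$;
\item for each $i\in[j]$, the sets $T^{i-1}$ and $T^i$ are adjacent, and
$F(T^{i-1})$ and $F(T^i)$ differ in exactly the coordinates of $I$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $K=\{1,\dots,w-j\}$ and $X=\{w+1,\dots,t\}$. Color each increasing tuple
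$(a_0,\dots,a_j)$ from $X$ by the set of coordinates in which
\[
F(K\cup\{a_0,\dots,a_{j-1}\})\quad\text{and}\quad F(K\cup\{a_1,\dots,a_j\})
\]
differ. There are at most $2^w$ colors. A \emph{path of length $p$ and color
$I$} is an increasing sequence of $j+p$ elements of $X$ in which every $j+1$
consecutive terms have color $I$. If there is a path of length $j$, then its
$j+1$ windows of $j$ consecutive terms, each joined with $K$, are the required
sets. Suppose there is no such path.

Call a labeling of the increasing $i$-tuples from $X$ \emph{proper} if
$(a_0,\dots,a_{i-1})$ and $(a_1,\dots,a_i)$ get different labels whenever
$a_0<\dots<a_i$. Label each $j$-tuple by the vector that lists, for each color,
the length of the longest path of that color ending in the tuple. This labeling
is proper, since the entry for the color of $(a_0,\dots,a_j)$ strictly
increases. It uses at most $j^{2^w}\le\exp_3(w)$ labels.

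For $i\ge2$, a proper labeling of $i$-tuples with $M$ labels gives a proper
labeling of $(i-1)$-tuples with $2^M$ labels. Namely, label an $(i-1)$-tuple by
the set of labels of its extensions to the right. The label of
$(a_0,\dots,a_{i-1})$ lies in the set for $(a_0,\dots,a_{i-2})$, and by
properness it does not lie in the set for $(a_1,\dots,a_{i-1})$.

After $j-1$ such steps we have a proper labeling of single elements, which must
be injective. Hence $t-w\le\exp_{j+2}(w)$, and so $t\le\exp_{j+3}(w)$. This
contradicts $h\ge j+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $j=\min\{w,h-4\}$. We may assume $j\ge1$. Given an assignment function, let
$F(T)$ list the tasks of workers $1,\dots,w$, and apply Lemma~\ref{lem:path}.
The $j$ workers who serve $T^0\setminus T^j$ in $F(T^0)$ have other tasks in
$F(T^j)$, so they belong to $I$. Every worker in $I$ switches between the
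adjacent sets $T^0$ and $T^1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
(a) If $w$ is bounded in terms of $\varepsilon$, both sides are $\Theta(1)$.
Otherwise $h=\Theta(\log^*t)$ and $\log(h+2)=\Omega(\varepsilon\log w)$. So
Theorem~\ref{thm:ub} gives $s_{w,t}=O(h/\varepsilon)$. Combine this with the
trivial bound $s_{w,t}\le w$ and with Theorem~\ref{thm:lb}.

(b) The sum $E(h,w)$ counts the pairs $(g,i)$ with $2\le g\le h+1$, $i\ge1$ and
$g^i\le w$. At most $\min\{w,h\}$ of them have $i=1$, and at most
$\sqrt w+w^{1/3}\log w$ have $i\ge2$. Now apply Theorems~\ref{thm:ub}
and~\ref{thm:lb}.
\end{proof}

\section{Densification into Hamming space}

Identify a vector of $\mathcal H_n^k$ with its support $T$. The distance between
$T$ and $T'$ is then $2|T\setminus T'|$. A map $F$ has distortion at most $D$
if, for some $\lambda>0$ and all $T,T'$,
\[
\lambda\,|T\setminus T'|\ \le\ \ham(F(T),F(T'))\ \le\ D\lambda\,|T\setminus T'|.
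\]

\begin{proof}[Proof of Theorem~\ref{thm:emb}]
For the upper bound we follow~\cite{BKPTW}. Take the assignment function of
Theorem~\ref{thm:ub} with $w=k$ and $t=n$, and let $s$ be its switching cost.
Let $F(T)$ list the workers' tasks. The workers serving $T\setminus T'$ must all
move, and $T'$ is reached from $T$ by $|T\setminus T'|$ replacements. So the
displayed inequalities hold with $\lambda=1$ and $D=s$.

For the lower bound, let $F$ have distortion $D$, and let $j=\min\{k,h-4\}$. We
may assume $j\ge1$. In Lemma~\ref{lem:path}, the vectors $F(T^0)$ and $F(T^j)$
agree outside $I$. Therefore
\[
\lambda j\le\ham(F(T^0),F(T^j))\le|I|=\ham(F(T^0),F(T^1))\le D\lambda,
\]
and $D\ge j$. The last claim follows as in Corollary~\ref{cor:tight}(a).
\end{proof}

\section{Open problems}\label{sec:open}

The natural guess for $t\ge 2w$ is that
$s_{w,t}=\Theta(\min\{w,\ \log w+\log^*t\})$. Our upper bound meets this guess
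when $h$ is bounded, and Corollary~\ref{cor:tight} proves the guess when
$h\ge w^\varepsilon$. In between we can neither prove nor refute it. There
Theorem~\ref{thm:ub} exceeds $\log w+h$ by a factor of order
$\min\{h,\log w\}/\log h$, which is always $O(\log w/\log\log w)$. The expensive
names in our construction are trees made of about $\log w/\log h$ paths of
length $h$. It would be interesting to know whether one insertion must pay for
all of these paths.

A second question concerns the leading constant. When $\sqrt w\ll h\le w$, the
optimal cost lies between $(1-o(1))h$ and $(2+o(1))h$. The factor of two arises
because we treat a replacement as a deletion followed by an insertion, and we do
not know whether it is necessary.

\end{document}
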